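\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bN}{{\mathbb{N}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\fD}{{\mathfrak{D}}}
\newcommand{\fF}{{\mathfrak{F}}}
\newcommand{\Bq}{{\mathbf{q}}}
\newcommand{\rC}{{\mathrm{C}}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\cspn}{\overline{\operatorname{span}}}

\begin{document}
\title[Periodic higher rank graphs and generic paths]{Periodic higher rank graphs\\ and generic paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang proved that a higher rank graph $\Lambda$ in a certain class is the pullback of an aperiodic pushout $\Gamma$, that $\ca(\Lambda)$ embeds into $\ca(\Gamma)\otimes\ca(\Per\Lambda)$, and that the cycline subalgebra of $\ca(\Lambda)$ is an abelian core. We give a short, self-contained proof. It rests on the observation that, in this class, two finite paths are equivalent as soon as they act in the same way on one generic infinite path. A single block-diagonal compression then gives both the maximality of the cycline subalgebra and the faithful conditional expectation onto it. The proof works for $P$-graphs and does not use Yang's property \textsf{W}.
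\end{abstract}

\subjclass[2020]{46L05}
\keywords{$k$-graph, $P$-graph, periodicity, cycline subalgebra, MASA, abelian core}
\maketitle

\section{Introduction}

Fix a finitely generated cancellative abelian monoid $P$ with Grothendieck group $G$. For $P=\bN^k$, $P$-graphs are the higher rank graphs of Kumjian and Pask \cite{KP00}. General $P$-graphs were developed by Carlsen, Kang, Shotwell and Sims \cite{CKSS14}, who obtained them from higher rank graphs $\Lambda$ by identifying \emph{equivalent} paths, those which act in the same way on all infinite paths. The differences of the degrees of equivalent paths form the periodicity $\Per\Lambda$.

This paper gives a new proof of the main theorem of Yang \cite{Yan14}. The theorem concerns graphs with $\Lambda^0_{\Per}=\Lambda^0$, which means that the degree of a path can be changed by any period without leaving its equivalence class; see \eqref{E:star} below. Its conclusions are the following \cite[Theorems 5.2, 5.3, 6.2 and Corollaries 5.4, 6.3]{Yan14}.
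\begin{itemize}
\item[(a)] $\Per\Lambda$ is a group, the pushout $\Gamma=\Lambda/{\sim}$ is aperiodic, and $\Lambda$ is isomorphic to the pullback of $\Gamma$.
\item[(b)] $\ca(\Lambda)$ embeds into $\ca(\Gamma)\otimes\ca(\Per\Lambda)$.
\item[(c)] The cycline subalgebra $\M$ is the relative commutant of the diagonal $\fD_\Lambda$, and $\M\cong\fD_\Lambda\otimes\ca(\Per\Lambda)$. It is a maximal abelian subalgebra (MASA) with a faithful conditional expectation, and it is an abelian core.
\end{itemize}
Yang also assumes a connectivity condition, property \textsf{W}, and takes $P=\bN^k$ in (c). We need neither restriction. As in \cite[Theorem 3.2]{Yan14}, the embedding is proved for arbitrary pullbacks along quotient maps.

The main simplification is in (c). In \cite{Yan14} it is deduced from (a) and (b), using central unitary multipliers, a $P$-graph version of Hopenwasser's MASA theorem \cite{Hop05}, Wassermann's theorem on tensor products of MASAs \cite{Was76}, and the uniqueness theorem of Brown, Nagy and Reznikoff \cite{BNR14}. Two later approaches show that $\M$ is a MASA for every $k$-graph, which we do not reprove: Yang \cite{Yan16} uses the spectral theorem for bimodules, and Brown, Nagy, Reznikoff, Sims and Williams \cite{BNRSW16} use \'etale groupoids. Both construct the expectation in the groupoid model, provided that the interior of the isotropy is closed. To get (c) from them one must still verify that condition and compute $\M$.

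Our proof of (c) uses none of these results, and it is independent of the pushout and the embedding. We represent $\ca(\Lambda)$ on $\ell^2(X)\otimes\ell^2(G)$, where $X$ is the set of infinite paths with no periods outside $\Per\Lambda$. There $\M$ is visibly a tensor product. Taking the block-diagonal part of an operator fixes the commutant of $\fD_\Lambda$, and by Lemma \ref{L:key} it maps $\ca(\Lambda)$ into $\M$. This gives maximality and the expectation at once. The same set $X$ supplies the aperiodic paths in (a).

Several ingredients are borrowed. Representations of this kind were used by Nagy and Reznikoff \cite{NR12} to prove that $\M$ is an abelian core for directed graphs, and our argument is closest in spirit to theirs. They were extended to $k$-graphs, by means of Baire's theorem, in \cite{BNR14}, where the existence of an expectation was left open. What we add is Lemma \ref{L:key} and its consequence that the compression preserves $\ca(\Lambda)$. This step needs a hypothesis, since for some $2$-graphs there is no expectation onto $\M$ \cite{BNRSW16}. Other sources are credited where they are used.

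Section \ref{S:Pgra} fixes notation and recalls gauge-invariant uniqueness, with its proof. Section \ref{S:pullback} treats the embedding. Section \ref{S:Per} contains three short lemmas on periodicity. From them we obtain (a), and hence (b), in Section \ref{S:push}, and (c) in Section \ref{S:masa}. A reader interested only in (c) can skip Sections \ref{S:pullback} and \ref{S:push}.

\subsection*{Notation and Conventions}
For $m,n\in P$ we write $m\le n$ if $n-m\in P$; this makes $P$ a directed set. The translation unitaries on $\ell^2(G)$ are denoted by $U_g$. For a subgroup $H$ of $G$ we identify $\ca(H)$ with $\cspn\{U_h:h\in H\}$, and also with $\rC(\widehat H)$. Ideals are closed and two-sided.

\section{Background on $P$-graphs}
\label{S:Pgra}

The definitions and elementary facts below can be found in \cite[Section 2]{CKSS14}.

A \emph{$P$-graph} consists of a nonempty countable category $\Lambda$ and a functor $d:\Lambda\to P$ such that each $\lambda$ of degree $m+n$ can be written in exactly one way as $\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We write $r$ and $s$ for the range and source, $\Lambda^n=d^{-1}(n)$, and $v\Lambda^n=\Lambda^n\cap r^{-1}(v)$ for a vertex $v\in\Lambda^0$. We always assume that $\Lambda$ is \emph{row-finite and source-free}, that is, every $v\Lambda^n$ is finite and nonempty.

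An \emph{infinite path} $x\in\Lambda^\infty$ is a family of paths $x(m,n)\in\Lambda^{n-m}$, for $m\le n$, with $x(l,m)x(m,n)=x(l,n)$. To specify $x$ is the same as to specify paths $x(0,n)\in\Lambda^n$ such that $x(0,m)$ is an initial segment of $x(0,n)$ whenever $m\le n$. We put $r(x)=x(0,0)$ and $(\sigma^mx)(0,n)=x(m,m+n)$. If $r(y)=s(\lambda)$, then $\lambda y$ denotes the unique $x$ with $x(0,d(\lambda))=\lambda$ and $\sigma^{d(\lambda)}x=y$. The cylinders
\[
Z(\lambda)=\{x\in\Lambda^\infty: x(0,d(\lambda))=\lambda\}
\]
are nonempty. They form a base of compact open sets for a locally compact Hausdorff topology, in which the shifts $\sigma^m$ are continuous. The graph is \emph{aperiodic} if every $Z(v)$, $v\in\Lambda^0$, contains a path $x$ whose shifts $\sigma^mx$, $m\in P$, are pairwise distinct.

The algebra $\ca(\Lambda)$ is generated by a universal \emph{Cuntz--Krieger family} $\{s_\lambda\}$: the $s_v$, $v\in\Lambda^0$, are mutually orthogonal projections, and
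\[
s_{\mu\nu}=s_\mu s_\nu,\qquad s_\lambda^*s_\lambda=s_{s(\lambda)},\qquad s_v=\sum_{\lambda\in v\Lambda^n}s_\lambda s_\lambda^*.
\]
It is the closed span of the elements $s_\mu s_\nu^*$ with $s(\mu)=s(\nu)$. Its \emph{diagonal} is the subalgebra $\fD_\Lambda=\cspn\{p_\lambda:\lambda\in\Lambda\}$, where $p_\lambda=s_\lambda s_\lambda^*$. The \emph{gauge action} is the continuous action of $\widehat G$ given by $\gamma_z(s_\lambda)=z(d(\lambda))s_\lambda$.

Call $Y\subseteq\Lambda^\infty$ \emph{invariant} if $\lambda y\in Y\Leftrightarrow y\in Y$ whenever $r(y)=s(\lambda)$. For such $Y$, the operators on $\ell^2(Y)$ given by
\begin{equation}
\label{E:T}
T_\lambda\delta_y=\delta_{\lambda y}\ \text{ if } r(y)=s(\lambda),\qquad T_\lambda\delta_y=0\ \text{ otherwise}
\end{equation}
form a Cuntz--Krieger family, because the sets $Z(\lambda)$, $\lambda\in v\Lambda^n$, partition $Z(v)$. Taking $Y=\Lambda^\infty$ shows that every $s_v$ is nonzero.

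We use the gauge-invariant uniqueness theorem (\cite[Theorem 3.4]{KP00}, \cite[Proposition 2.7]{CKSS14}) in the following form, and include the usual proof.

\begin{lem}
\label{L:gauge}
A nonzero gauge-invariant ideal $J$ of $\ca(\Lambda)$ contains some $s_v$.
\end{lem}

\begin{proof}
The C*-algebras $\fF_n=\cspn\{s_\mu s_\nu^*:\mu,\nu\in\Lambda^n\}$ increase with $n$. Averaging a nonzero positive element of $J$ over $\gamma$ gives a nonzero element of $J\cap\overline{\bigcup_n\fF_n}$. So the quotient map by $J$ is not isometric on every $\fF_n$, and some $J\cap\fF_n$ contains an element $b\ne0$. For $\mu,\nu\in\Lambda^n$ we have $s_\mu^*s_\nu=\delta_{\mu,\nu}s_{s(\mu)}$. Hence the elements $s_\mu^*bs_\nu\in J$ are scalar multiples of vertex projections. They are not all zero, since the finite sums of the $p_\mu$, $\mu\in\Lambda^n$, form an approximate identity for $\fF_n$.
\end{proof}

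\section{Pullbacks and the embedding}
\label{S:pullback}

Let $H$ be a subgroup of $G$, let $\Bq:G\to G/H$ be the quotient map, and let $\Gamma$ be a $\Bq(P)$-graph. Its \emph{pullback} is the $P$-graph
\[
\Bq^*\Gamma=\{(\mu,n)\in\Gamma\times P: d(\mu)=\Bq(n)\},
\]
with $(\mu,m)(\nu,n)=(\mu\nu,m+n)$ and $d(\mu,n)=n$.

Like the proof of \cite[Theorem 3.2]{Yan14}, the next proof rests on gauge-invariant uniqueness, but it requires no adapted basis and no action on the tensor product. The maps $\rho_z$ come from \cite[Section 3]{CKSS14}; see also \cite[Section 3]{PSS17}, where they are used to describe the algebra of a pullback as an induced algebra.

\begin{thm}
\label{T:embed}
The algebra $\ca(\Bq^*\Gamma)$ embeds into $\ca(\Gamma)\otimes\ca(H)$. If $H$ is torsion-free, there is a homomorphism $c:G\to H$ which is injective on $H$, and every such $c$ gives an embedding $s_{(\mu,n)}\mapsto s_\mu\otimes U_{c(n)}$.
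\end{thm}

\begin{proof}
The map $(\mu,n)\mapsto\mu$ is a bijection from $v(\Bq^*\Gamma)^n$ onto $v\Gamma^{\Bq(n)}$. So the universal property gives, for each $z\in\widehat G$, a $*$-homomorphism
\[
\rho_z:\ca(\Bq^*\Gamma)\to\ca(\Gamma),\qquad \rho_z(s_{(\mu,n)})=z(n)s_\mu.
\]
As $\rho_z\circ\gamma_w=\rho_{zw}$, the ideal $\bigcap_z\ker\rho_z$ is gauge-invariant, and so it is zero by Lemma \ref{L:gauge}. If $w$ is trivial on $H$, then it is a character of $G/H$, and $\rho_{zw}=\gamma_w\circ\rho_z$. Thus $\ker\rho_z$ depends only on $z|_H$. Consequently, if $f:\widehat H\to\widehat G$ is continuous and $\chi\mapsto f(\chi)|_H$ maps onto $\widehat H$, then
\[
a\longmapsto\big(\chi\mapsto\rho_{f(\chi)}(a)\big)
\]
embeds $\ca(\Bq^*\Gamma)$ into $\rC(\widehat H,\ca(\Gamma))=\ca(\Gamma)\otimes\ca(H)$. It remains to find $f$.

If $H\cong\bZ^r$, extend the inclusion $H\to\bQ^r$ to a homomorphism on $G$ and clear denominators; this gives $c$. For any $c$ as in the statement, $f(\chi)=\chi\circ c$ works, because characters of $c(H)$ extend to $H$. It yields the stated formula.

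In general, write $H=F\oplus L$ with $F$ finite and $L$ free, and choose as above $c:G\to L$ injective on $L$. Extend each of the finitely many $\varphi\in\widehat F$ to some $\tilde\varphi\in\widehat G$, and put $f(\varphi,\psi)=\tilde\varphi\cdot(\psi\circ c)$ for $\psi\in\widehat L$. Its restriction to $F$ is $\varphi$, and its restriction to $L$ runs through $\widehat L$ as $\psi$ does.
\end{proof}

If $f_1,\dots,f_k$ is a basis of $G=\bZ^k$ and $d_1f_1,\dots,d_rf_r$ is a basis of $H$, the choice $c(\sum_i n_if_i)=\sum_{i\le r}n_id_if_i$ gives exactly the embedding of \cite{Yan14}.

\section{Periodicity and generic paths}
\label{S:Per}

Let $\Lambda$ be a $P$-graph. Write $\mu\sim\nu$ if $s(\mu)=s(\nu)$ and $\mu y=\nu y$ for all $y\in Z(s(\mu))$, and put
\[
\Per\Lambda=\{d(\mu)-d(\nu):\mu\sim\nu\}\subseteq G.
\]
Equivalent paths have the same range. The hypothesis $\Lambda^0_{\Per}=\Lambda^0$ of \cite{Yan14} is the following condition on all $\mu\in\Lambda$ and $n\in P$:
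\begin{equation}
\label{E:star}
d(\mu)-n\in\Per\Lambda\ \Longrightarrow\ \mu\sim\nu\text{ for some }\nu\in\Lambda^n. \tag{$*$}
\end{equation}

\begin{lem}
\label{L:group}
Suppose that $\Lambda$ satisfies \eqref{E:star}.
\begin{itemize}
\item[(i)] $\Per\Lambda$ is a subgroup of $G$.
\item[(ii)] If $m,n\in P$ and $m-n\in\Per\Lambda$, then $x(0,m)\sim x(0,n)$ for all $x\in\Lambda^\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Clearly $0\in\Per\Lambda=-\Per\Lambda$. Let $m-n$ and $m'-n'$ be in $\Per\Lambda$, with $m,n,m',n'\in P$. By \eqref{E:star}, any path of degree $m+m'$ is equivalent to one of degree $n+m'$, and that path to one of degree $n+n'$. So $(m-n)+(m'-n')\in\Per\Lambda$.

(ii) Choose $\nu\in\Lambda^n$ with $x(0,m)\sim\nu$. Then $x=x(0,m)\,\sigma^mx=\nu\,\sigma^mx$, so $\nu=x(0,n)$.
\end{proof}

We call an infinite path \emph{generic} if it belongs to
\[
X=\{x\in\Lambda^\infty:\ \sigma^mx=\sigma^nx\ \Longrightarrow\ m-n\in\Per\Lambda\}.
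\]
The next lemma is a category argument of the kind used in \cite{BNR14}; for the computation in it, compare \cite[Lemma 4.2]{Yan14}.

\begin{lem}
\label{L:dense}
The set $X$ is invariant and dense in $\Lambda^\infty$.
\end{lem}

\begin{proof}
Let $x=\lambda y$ and $l=d(\lambda)$. If $\sigma^mx=\sigma^nx$, then applying $\sigma^l$ gives $\sigma^my=\sigma^ny$. If $\sigma^my=\sigma^ny$, then $\sigma^{m+l}x=\sigma^{n+l}x$. So $X$ is invariant.

Suppose that the closed set $C_{m,n}=\{x:\sigma^mx=\sigma^nx\}$ contains a cylinder $Z(\lambda)$. After lengthening $\lambda$, we can write $\lambda=\alpha\mu=\beta\nu$ with $d(\alpha)=m$ and $d(\beta)=n$. Then
\[
\mu y=\sigma^m(\lambda y)=\sigma^n(\lambda y)=\nu y\quad\text{for all } y\in Z(s(\lambda)),
\]
so $m-n=d(\nu)-d(\mu)\in\Per\Lambda$. Hence the countably many sets $C_{m,n}$ with $m-n\notin\Per\Lambda$ are nowhere dense. The complement of their union is $X$, which is therefore dense by Baire's theorem.
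\end{proof}

Under \eqref{E:star}, equivalence can be tested on a single generic path.

\begin{lem}
\label{L:key}
Suppose that $\Lambda$ satisfies \eqref{E:star}. If $\mu y=\nu y$ for some $y\in X$, then $\mu\sim\nu$.
\end{lem}

\begin{proof}
The path $x=\mu y=\nu y$ is generic, and $\sigma^{d(\mu)}x=y=\sigma^{d(\nu)}x$. So $d(\mu)-d(\nu)\in\Per\Lambda$, and Lemma \ref{L:group}(ii) gives $\mu=x(0,d(\mu))\sim x(0,d(\nu))=\nu$.
\end{proof}

\section{The pushout}
\label{S:push}

Suppose that $\Lambda$ satisfies \eqref{E:star}, and let $\Bq:G\to G/\Per\Lambda$ be the quotient map. The relation $\sim$ is compatible with ranges, sources and composition. So the \emph{pushout} $\Gamma=\Lambda/{\sim}$ is a category with the same objects as $\Lambda$, and $d([\lambda])=\Bq(d(\lambda))$ defines a functor $\Gamma\to\Bq(P)$. This construction, and the isomorphism below, go back to \cite[Theorem 4.2]{CKSS14}.

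\begin{thm}
\label{T:push}
If $\Lambda$ satisfies \eqref{E:star}, then $\Gamma$ is an aperiodic $\Bq(P)$-graph, and $\lambda\mapsto([\lambda],d(\lambda))$ is an isomorphism of $\Lambda$ onto $\Bq^*\Gamma$.
\end{thm}

\begin{proof}
Equivalent paths of the same degree are equal, being initial segments of one infinite path. Together with \eqref{E:star}, this shows that for every $n\in P$
\begin{equation}
\label{E:bij}
\lambda\mapsto[\lambda]\ \text{ is a bijection from $\Lambda^n$ onto $\Gamma^{\Bq(n)}$.}
\end{equation}
Hence, for $\lambda\in\Lambda^{m+n}$, the factorizations of $[\lambda]$ with degrees $\Bq(m),\Bq(n)$ correspond bijectively to those of $\lambda$ with degrees $m,n$, of which there is exactly one. So $\Gamma$ is a $\Bq(P)$-graph. By \eqref{E:bij} again, it is row-finite and source-free, and the degree-preserving functor $\lambda\mapsto([\lambda],d(\lambda))$ is bijective.

Given a vertex $v$, choose $x\in X\cap Z(v)$. By Lemma \ref{L:group}(ii), the formula $\dot x(0,\Bq(n))=[x(0,n)]$ is unambiguous. Since $[x(0,m+l)]=[x(0,m)][x(m,m+l)]$, it defines an infinite path $\dot x$ of $\Gamma$ with range $v$, and
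\[
(\sigma^{\Bq(m)}\dot x)(0,\Bq(l))=[(\sigma^mx)(0,l)]\quad\text{for all } m,l\in P.
\]
If $\sigma^{\Bq(m)}\dot x=\sigma^{\Bq(n)}\dot x$, then \eqref{E:bij} gives $\sigma^mx=\sigma^nx$, and so $\Bq(m)=\Bq(n)$ because $x$ is generic. Thus $\Gamma$ is aperiodic.
\end{proof}

Theorem \ref{T:embed} now applies with $H=\Per\Lambda$.

\begin{cor}
If $\Lambda$ satisfies \eqref{E:star}, then $\ca(\Lambda)$ embeds into $\ca(\Lambda/{\sim})\otimes\ca(\Per\Lambda)$. \qed
\end{cor}

\section{The cycline MASA}
\label{S:masa}

The \emph{cycline subalgebra} of $\ca(\Lambda)$, introduced in \cite{BNR14}, is
\[
\M=\ca(s_\mu s_\nu^*:\mu\sim\nu).
\]
It contains $\fD_\Lambda$. A prime denotes the relative commutant in $\ca(\Lambda)$.

\begin{thm}
\label{T:masa}
Let $\Lambda$ be a $P$-graph satisfying \eqref{E:star}.
\begin{itemize}
\item[(i)] $\M$ is a MASA in $\ca(\Lambda)$, and $\M=\fD_\Lambda'\cong\fD_\Lambda\otimes\ca(\Per\Lambda)$.
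\item[(ii)] $\M$ is the range of a faithful conditional expectation $E$ on $\ca(\Lambda)$, given by
\begin{equation}
\label{E:E}
E(s_\mu s_\nu^*)=
\begin{cases}
s_\mu s_\nu^* & \text{if }\mu\sim\nu,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
\end{itemize}
\end{thm}

\begin{proof}
Let $T_\lambda$ be the operators \eqref{E:T} on $\ell^2(X)$. The Cuntz--Krieger family $\{T_\lambda\otimes U_{d(\lambda)}\}$ defines a representation of $\ca(\Lambda)$ on $\ell^2(X)\otimes\ell^2(G)$. Its kernel contains no $s_v$, because $X$ is dense. The kernel is gauge-invariant, because multiplication by $z$ on $\ell^2(G)$ implements $\gamma_z$. By Lemma \ref{L:gauge} we may therefore identify
\[
s_\lambda=T_\lambda\otimes U_{d(\lambda)},\qquad p_\lambda=Q_\lambda\otimes1,
\]
where $Q_\lambda$ is the projection onto $\ell^2(X\cap Z(\lambda))$.

If $\mu\sim\nu$, then $T_\mu=T_\nu$, and so
\begin{equation}
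\label{E:cyc}
s_\mu s_\nu^*=Q_\mu\otimes U_{d(\mu)-d(\nu)}.
\end{equation}
Conversely, let $\lambda\in\Lambda$ and $h=m-n\in\Per\Lambda$ with $m,n\in P$. Then $Q_\lambda\otimes U_h=\sum_{\alpha\in s(\lambda)\Lambda^m}Q_{\lambda\alpha}\otimes U_h$. Each summand has the form \eqref{E:cyc}, since by \eqref{E:star} the path $\lambda\alpha$ is equivalent to one of degree $d(\lambda)+n$. Hence
\[
\M=\ca(Q_\lambda\otimes U_h:\lambda\in\Lambda,\ h\in\Per\Lambda)\cong\fD_\Lambda\otimes\ca(\Per\Lambda).
\]
In particular $\M$ is abelian, so $\M\subseteq\M'\subseteq\fD_\Lambda'$.

For $x\in X$, let $e_x$ be the projection onto $\delta_x\otimes\ell^2(G)$. For a bounded operator $a$, let
\[
E(a)=\sum_{x\in X}e_xae_x
\]
be its block-diagonal part, the sum converging strongly. Then $E$ is a conditional expectation onto the operators which commute with every $e_x$. It is faithful, since $E(a^*a)=0$ forces $ae_x=0$ for all $x$. By \eqref{E:cyc}, $E$ fixes $\M$ pointwise. On the other hand, if $e_xs_\mu s_\nu^*e_x\ne0$, then $x=\mu y=\nu y$ for some $y\in X$, and so $\mu\sim\nu$ by Lemma \ref{L:key}. This proves \eqref{E:E}. Thus $E$ maps $\ca(\Lambda)$ onto $\M$, and (ii) follows.

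Finally, $e_x$ is the strong limit of the decreasing net $(p_{x(0,n)})_{n\in P}$ in $\fD_\Lambda$. So any $a\in\fD_\Lambda'$ commutes with every $e_x$, whence $a=E(a)\in\M$. Therefore $\M=\M'=\fD_\Lambda'$.
\end{proof}

An \emph{abelian core} of a C*-algebra $A$, in the sense of \cite{NR12, NR14}, is a MASA $B$ such that there is exactly one conditional expectation of $A$ onto $B$, this expectation is faithful, and every $*$-homomorphism on $A$ which is injective on $B$ is injective. The two properties not yet checked follow together from a standard compression argument (cf.~\cite[Section 3]{BNRSW16}).

\begin{cor}
If $\Lambda$ satisfies \eqref{E:star}, then $\M$ is an abelian core of $\ca(\Lambda)$.
\end{cor}

\begin{proof}
Fix $x\in X$, and write $p_n=p_{x(0,n)}$. We claim that
\begin{equation}
\label{E:compress}
\lim_{n\in P}\|p_n(E(a)-a)p_n\|=0\quad\text{for all } a\in\ca(\Lambda).
\end{equation}
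By linearity, continuity and \eqref{E:E}, we may take $a=s_\mu s_\nu^*$ with $\mu\not\sim\nu$. As the $p_n$ decrease, it is enough to find one $n$ with $p_nap_n=0$. If there is none, then for each $n$ there is a path $y_n$ with $\mu y_n,\nu y_n\in Z(x(0,n))$. So $\mu y_n\to x$ and $\nu y_n\to x$. It follows that $x\in Z(\mu)\cap Z(\nu)$ and that $y_n$ converges to $y=\sigma^{d(\mu)}x=\sigma^{d(\nu)}x\in X$. Then $\mu y=x=\nu y$, contrary to Lemma \ref{L:key}. This proves \eqref{E:compress}.

Now let $\Psi$ be either a conditional expectation of $\ca(\Lambda)$ onto $\M$, or a $*$-homomorphism on $\ca(\Lambda)$ which is injective on $\M$. In both cases $\Psi$ is contractive, it is isometric on $\M$, and $\Psi(a)=0$ implies $\Psi(p_nap_n)=0$. So if $\Psi(a)=0$, then \eqref{E:compress} gives
\[
\|e_xE(a)e_x\|\le\|p_nE(a)p_n\|=\big\|\Psi\big(p_n(E(a)-a)p_n\big)\big\|\longrightarrow0.
\]
Since $x\in X$ was arbitrary, $\ker\Psi\subseteq\ker E$. If $\Psi$ is an expectation, apply this to $a-\Psi(a)$ to get $E(a)=\Psi(a)$ for all $a$. If $\Psi$ is a $*$-homomorphism and $\Psi(a)=0$, then $E(a^*a)=0$, and so $a=0$.
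\end{proof}

\end{document}
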